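\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\pfend}{\hfill$\Box$\medskip}

\begin{document}
\title{Finite time vacuum in an arbitrary inhomogeneous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional inhomogeneous linear elasticity in Eulerian coordinates, a system that includes the flow of a Chaplygin gas in a duct. Chen, Huang and Liu constructed special coefficients $c(x)$ for which a classical solution reaches vacuum in finite time, with infinite velocity and finite momentum. We prove that this happens for every nonconstant coefficient and every initial density, with a suitable smooth, compactly supported initial velocity. Among velocities bounded by $U$, the earliest vacuum time is asymptotic to $4/(U\sup|c'/c|)$ as $U\to\infty$. We also extend their example with data $(\rho_0,u_0)=(1,c)$ to a general class of increasing profiles.
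\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{el}
\left\{
\begin{array}{l}
\rho_t+(\rho u)_x=0,\\
F_t+uF_x=Fu_x,\\
\rho(u_t+uu_x)=c(x)\bigl(c(x)F\bigr)_x,\\
(\rho,F,u)|_{t=0}=(\rho_0,F_0,u_0)
\end{array}\right.
\end{equation}
on the real line, for the density $\rho$, the deformation gradient $F$ and the velocity $u$ of an elastic flow. The energy density is $E=\frac12\rho u^2+\frac12c^2F$. The medium is described by a function $c$ with
\begin{equation}\label{cc}
c\in C^2(\R),\qquad 0<c_0\le c\le C_0,\qquad \sup|c'|<\infty,\qquad c'\not\equiv0 .
\end{equation}
For the data we assume that $u_0\in C^1$ is bounded and that
\begin{equation}\label{dd}
0<\rho_0,F_0\in C^1,\qquad \rho_0F_0\in C^2,\qquad
\rho_0^{\pm1},\ F_0^{\pm1},\ \rho_0',\ F_0'\ \text{ are bounded}.
\end{equation}
If $F_0=1/\rho_0$, then $F=1/\rho$ for all time and \eqref{el} reduces to
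\begin{equation}\label{ch}
\rho_t+(\rho u)_x=0,\qquad
(\rho u)_t+\bigl(\rho u^2-c^2\rho^{-1}\bigr)_x=-cc'\rho^{-1}.
\end{equation}

By a \emph{$C^1$ solution on $[0,T)$} we mean a classical solution for which $u$, $\rho^{\pm1}$ and $F^{\pm1}$ are bounded on $\R\times[0,T']$ for each $T'<T$. Such solutions are unique (Lemma \ref{exist}). We say that the solution \emph{ends in vacuum at $(x^*,T)$} if $\rho$ and one of $\pm u$ are bounded above on $\R\times[0,T)$, and
\begin{equation}\label{vac}
\rho\to0,\qquad |u|\to\infty,\qquad \rho u\to B,\qquad E\to\infty
\qquad\text{as }(x,t)\to(x^*,T),
\end{equation}
where $B$ is finite and nonzero.

\subsection{Elastic flow in a general medium}

Chen, Huang and Liu \cite[Theorem 1.3]{CHL} constructed a particular coefficient $c$ for which the solution of \eqref{ch} with $(\rho_0,u_0)=(1,c)$ reaches vacuum in finite time. Their coefficient equals $\e/(1-\e x)$ on a long interval. They asked whether the phenomenon occurs for more general $c$, and whether it occurs for the full system \eqref{el} when $\rho_0\not\equiv1$ \cite[Remark 1.4, (5) and (6)]{CHL}. Our first theorem shows that neither the medium nor the density needs to be restricted.

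\begin{theorem}\label{main}
For every $c$ satisfying \eqref{cc} and every $\rho_0,F_0$ satisfying \eqref{dd}, there is $u_0\in C_c^\infty(\R)$ such that the $C^1$ solution of \eqref{el} ends in vacuum in finite time. Moreover, let $T_{\rm vac}(U)$ be the infimum of the vacuum times over all $u_0\in C^1$ with $\sup|u_0|\le U$. Then
\begin{equation}\label{sharp}
\lim_{U\to\infty}U\,T_{\rm vac}(U)=\frac{4}{\sup|c'/c|}.
\end{equation}
\end{theorem}

The velocities are explicit. Write
\[
a(x)=\frac{c'(x)}{4c(x)},
\]
and consider a point $x_0$ such that
\begin{equation}\label{H}
a_0:=a(x_0)>0,\qquad |a(x)|\le a_0+10^{-4}a_0^2\,(x-x_0)\quad\text{for }x\ge x_0 .
\end{equation}
We will see that such points always exist, possibly after reflecting the $x$-axis.

\begin{theorem}\label{precise}
Assume \eqref{cc}, \eqref{dd} and \eqref{H}, and let $U$ be sufficiently large. Let $u_0:\R\to[0,U]$ be any $C^1$ function which vanishes for $x\le x_0$, is nondecreasing on $[x_0,x_0+U^{-3}]$, equals $U$ on $[x_0+U^{-3},x_0+1]$, and satisfies $|u_0'|\le1$ for $x\ge x_0+1$. Then the solution of \eqref{el} ends in vacuum at a point $(x^*,T)$ with
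\[
x^*=x_0+O(U^{-1}),\qquad T=\frac1{a_0U}+O(U^{-2}).
\]
The functions $\rho$ and $-u$ have upper bounds independent of $U$. Along a characteristic ending at $(x^*,T)$ we have $(T-t)u\to2c(x^*)/c'(x^*)$.
\end{theorem}

\begin{remark}
Some comments on these statements are in order.
\begin{itemize}
\item[(1).] Nonconstancy of $c$ is necessary. For constant $c$ the equations \eqref{SR} below are linear, and the velocity stays bounded on bounded time intervals.
\item[(2).] No monotonicity, smallness or decay is required of $c$. The initial velocity, on the other hand, is large and steep.
\item[(3).] The two acoustic speeds stay uniformly apart up to time $T$.
\end{itemize}
\end{remark}

We next return to the data $(\rho_0,u_0)=(1,c)$ of \cite{CHL}, which contain no large parameter.

\begin{theorem}\label{sonic}
Let $f\in C^2(\R)$ be bounded, nondecreasing and nonconstant, with $\inf f=0$. Suppose that $f$ is convex near $-\infty$ and concave near $+\infty$. Fix $c_0>0$. There are $K,\delta_0>0$ such that the following holds for \eqref{ch} with $c=c_0+\delta f$ and $(\rho_0,u_0)=(1,c)$.
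\begin{itemize}
\item[(i)] For every $\delta\in(0,1]$, the lifespan of the $C^1$ solution is at most $K/\delta$.
\item[(ii)] For every $\delta\in(0,\delta_0]$, the solution ends in vacuum at a time $T\in[1/(K\delta),K/\delta]$.
\end{itemize}
\end{theorem}

\begin{remark}
The scope of Theorem \ref{sonic} is as follows.
\begin{itemize}
\item[(1).] It covers $f=1+\tanh x$ and every profile with $f'\ge0$ compactly supported. Since $f$ may have any size, (i) involves no smallness. For $\delta>\delta_0$ we do not decide whether the density can become infinite before a vacuum appears.
\item[(2).] These data cannot serve for every $c$. If $c'\le0$, the region $0\le u\pm c/\rho\le2C_0$ is invariant; this is the invariant region of Zhang and Zheng \cite{ZZ}, up to a change of sign. Then $\rho\ge c_0/C_0$ as long as the solution exists. So the velocity in Theorem \ref{main} has to be chosen differently.
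\end{itemize}
\end{remark}

\subsection{Chaplygin gas in a duct and with radial symmetry}

With $\rho=c\bar\rho$, system \eqref{ch} describes a gas of density $\bar\rho$ and pressure $-1/\bar\rho$ in a duct of cross-section $c(x)$. Vacuum was obtained in \cite[Theorem 1.5]{CHL} for a special family of ducts and specially prepared densities. Theorem \ref{main} gives it for every duct satisfying \eqref{cc} and every admissible density.

The choice $c=x^m$, $m=1,2$, corresponds to cylindrical and spherical symmetry. Here the radius can be prescribed as well, which extends \cite[Theorem 1.7]{CHL}.

\begin{corollary}\label{radial}
Let $c=x^m$ with $m=1$ or $2$, let $x_0>0$, and let $\rho_0$ be any positive $C^1$ function on $[x_0/2,2x_0]$. For large $U$ and $u_0$ as in Theorem \ref{precise}, the solution of \eqref{ch} in the domain of determinacy of this interval ends in vacuum at radius $x_0+O(U^{-1})$ and time $4x_0/(mU)+O(U^{-2})$.
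\end{corollary}

\subsection{Vacuum versus concentration}

The flow map $x(X,t)$ of \eqref{ch} solves the variational wave equation $x_{tt}=c(x)(c(x)x_X)_X$. Gradient blowup for this equation goes back to Glassey, Hunter and Zheng \cite{GHZ}. In their example a pulse of small energy produces only a weak reflected wave, so that one Riemann variable essentially obeys a Riccati equation. We use this mechanism, as did \cite{CHL}. Galtung and Grunert \cite{GG} gave further sufficient conditions for wave breaking, and Sugiyama \cite{S1,S2} extended the construction of \cite{GHZ} to a family of nonvariational equations. For the continuation past blowup and its generic structure, see \cite{BZ,BC}.

The Eulerian problem has two further constraints, which these results on the wave equation do not address. The initial map $x(\cdot,0)$ is prescribed, and $x_X$ must stay positive until the blowup. A zero of $x_X$ means infinite density, and such concentration occurs even for constant $c$ \cite{KWZ}. The velocities of Theorem \ref{precise} carry large energy, and the reflected wave can be comparable to the incident one.

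We control the reflected wave by the balance law for $x_tx_X$. This law is well known for the wave equation (see \cite{BZ}). Its advantage over the energy law is that its fluxes through characteristics do not contain $c$. After scaling, it bounds the ratio of the reflected to the incident wave essentially by $y(2-y)\le1$, for a certain quantity $y$, however $c$ oscillates. A small additional gain makes this bound strict, which excludes concentration.

\bigskip
Section 2 introduces the Riemann variables and the two balance laws. Section 3 treats existence and the behavior of a solution at its blowup time. Theorems \ref{main} and \ref{precise} and Corollary \ref{radial} are proved in Section 4, and Theorem \ref{sonic} in Section 5.

\section{Riemann variables along the flow map}

Give the particle initially at $x$ the label $X=\int_{x_0}^x\sqrt{\rho_0/F_0}$, and let $x=\chi(X)$ be the inverse function. By \eqref{dd}, $\chi'$, $1/\chi'$ and $\chi''$ are bounded. For a $C^1$ solution define the flow map by $x_t=u(x,t)$, $x(X,0)=\chi(X)$.

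Along particle paths, $x_X$, $F$ and $1/\rho$ all have logarithmic derivative $u_x$. Hence
\begin{equation}\label{dict}
\rho=\frac{\theta}{x_X},\qquad F=\theta x_X,\qquad u=x_t,
\qquad\text{where }\theta(X)=\sqrt{\rho_0F_0}\,(\chi(X)).
\end{equation}
Here $\theta\in C^2$, and $\theta^{\pm1}$, $\theta'$ are bounded. The flow map is $C^2$, and \eqref{el} becomes
\begin{equation}\label{wave}
\theta x_{tt}=c(x)\bigl(\theta c(x)x_X\bigr)_X,\qquad
(x,x_t)|_{t=0}=(\chi,u_0\circ\chi).
\end{equation}
This equation makes sense whatever the sign of $x_X$. From now on $c$ and $a$ are evaluated at $x(X,t)$ unless another argument is shown. Put
\[
\partial_\pm=\partial_t\pm c\,\partial_X,\qquad S=\partial_+x,\qquad R=\partial_-x,\qquad
Z=S-R=2cx_X,\qquad h=\frac{c\theta'}{2\theta}.
\]
The function $h$ is bounded, and \eqref{wave} gives
\begin{equation}\label{SR}
\partial_-S=a(S^2-R^2)+hZ,\qquad \partial_+R=-a(S^2-R^2)+hZ .
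\end{equation}
Let $X^\pm(\xi,t)$ be the plus and minus characteristics, defined by $\partial_tX^\pm=\pm c$ and $X^\pm(\xi,0)=\xi$. Since $c'x_X=2aZ$,
\begin{equation}\label{spread}
\partial_t\log\partial_\xi X^\pm=\pm2aZ .
\end{equation}

For a point $p=(X,t)$, let $\gamma_+$ and $\gamma_-$ be the arcs of the plus and minus characteristics from the initial line to $p$. Denote their feet by $X_1(p)\le X_2(p)$, respectively. Together with $[X_1,X_2]$ they bound the characteristic triangle of $p$.

\begin{lemma}[Two balance laws]\label{laws}
Let $\mathcal E=\int_{X_1}^{X_2}(S^2+R^2)(X,0)\,dX$. There is a constant $C$, depending only on $c$ and $\theta$, such that
\begin{gather}
\int_{\gamma_+}S^2\,dt+\int_{\gamma_-}R^2\,dt\le C\mathcal E,\label{energy}\\
\left|\int_{\gamma_+}S^2\,dt-\int_{\gamma_-}R^2\,dt-2\int_{X_1}^{X_2}u_0(\chi)\chi'\,dX\right|\le Ct\mathcal E .\label{mom}
\end{gather}
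\end{lemma}

\pf Multiplying \eqref{wave} by $4x_t$ and by $4x_X/\theta$, we get
\[
\bigl(\theta(S^2+R^2)\bigr)_t=\bigl(\theta c(S^2-R^2)\bigr)_X,\qquad
\Bigl(\frac{S^2-R^2}{c}\Bigr)_t=(S^2+R^2)_X+\frac{\theta'}{\theta}Z^2 .
\]
The form $\theta(S^2+R^2)dX+\theta c(S^2-R^2)dt$ is therefore closed. It equals $2\theta cS^2dt$ on $\gamma_+$ and $-2\theta cR^2dt$ on $\gamma_-$. This proves \eqref{energy}. It also bounds the integral of $S^2+R^2$ over each horizontal section of the triangle by $C\mathcal E$.

The form $c^{-1}(S^2-R^2)dX+(S^2+R^2)dt$ equals $2S^2dt$ on $\gamma_+$, $2R^2dt$ on $\gamma_-$, and $4u_0(\chi)\chi'dX$ on the base. Its differential is $-(\theta'/\theta)Z^2\,dX\wedge dt$. Green's theorem and the bound on the sections give \eqref{mom}.
\pfend

\section{$C^1$ solutions and their behavior at the blowup time}

\begin{lemma}\label{exist}
Problem \eqref{wave} has a unique maximal $C^2$ solution on $\R\times[0,T)$ with $S,R$ bounded on every shorter strip. If $T<\infty$, then $|S|+|R|$ is unbounded. Let $\mu_0$ be the initial supremum of $\max(|S|,|R|)$ and let $H=C_0\sup|\theta'/\theta|$. Then
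\begin{equation}\label{life}
T\ge\bigl(\mu_0\sup|a|+H\bigr)^{-1}.
\end{equation}
Every $C^1$ solution of \eqref{el} is obtained from this solution by \eqref{dict}, so it is unique and its lifespan is at most $T$. Conversely, if $\inf x_X>0$, then \eqref{dict} defines a $C^1$ solution of \eqref{el} on $[0,T)$.
\end{lemma}

\pf Equations \eqref{SR}, with $Z=S-R$ and $x_t=(S+R)/2$, form a diagonal quasilinear system for $(x,S,R)$. It has $C^1$ coefficients and bounded speeds. By the classical theory \cite{LY}, it has a unique local $C^1$ solution on every bounded trapezoid of determinacy, and this solution continues as long as its $C^1$ norm is bounded.

The function $g=2cx_X-(S-R)$ vanishes initially and satisfies $g_t=2a(S+R)g$. Thus $g=0$, and $x$ is a $C^2$ solution of \eqref{wave}. As in \cite[Section 3]{CHL}, the derivatives $S_X,R_X$ satisfy a linear system along characteristics. Its coefficients are bounded on bounded sets as long as $S,R$ are bounded. So only the growth of $S,R$ can prevent continuation.

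Since $|S^2-R^2|\le\max(S^2,R^2)$, we have on every trapezoid
\begin{equation}\label{major}
\max(|S|,|R|)\le\mu(t),\qquad\text{where }\ \mu'=\mu^2\sup|a|+H\mu,\quad\mu(0)=\mu_0 .
\end{equation}
This gives existence on a strip and the continuation criterion. The function $n=\mu\sup|a|+H$ satisfies $n'\le n^2$, which gives \eqref{life}. The last two assertions follow from the change of variables in Section 2, which is invertible when $\inf x_X>0$.
\pfend

The next lemma converts unboundedness of $S$ into the limits \eqref{vac}. The variable $\arctan S$ is borrowed from \cite{BZ}.

\begin{lemma}\label{endvac}
Suppose that $T<\infty$. Suppose also that on $\R\times[0,T)$ the function $R$ is bounded, $\inf x_X>0$, and $S$ is bounded for large $|X|$. Then the solution ends in vacuum at a point $(x^*,T)$, and $-u$ is bounded above. This point is the end of a minus characteristic on which $S\to+\infty$. If $a(x^*)>0$, then $(T-t)u\to1/(2a(x^*))$ on that characteristic.
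\end{lemma}

\pf Since $S>R$, both $S$ and $u$ are bounded below. By \eqref{SR}, the functions $w=\arctan S$, $X$ and $x$ have bounded $\partial_-$ derivatives. Regard them as functions of $(\xi,t)$ through $X=X^-(\xi,t)$. They then extend continuously to $\R\times[0,T]$.

By Lemma \ref{exist}, $S$ is unbounded, and by hypothesis it is bounded for large $|\xi|$. Hence $w(\xi^*,T)=\pi/2$ for some $\xi^*$. Let $X^*,x^*$ be the values of $X,x$ at $(\xi^*,T)$.

The set $I=\{\xi:X^-(\xi,T)=X^*\}$ is a compact interval containing $\xi^*$. We claim that $w(\cdot,T)=\pi/2$ on $I$. Otherwise $S$ is bounded up to time $T$ on the characteristics from some nondegenerate subinterval of $I$. By \eqref{spread} these characteristics cannot meet at time $T$, a contradiction. By compactness, $S\to\infty$ as $(X,t)\to(X^*,T)$.

Since $\inf x_X>0$, comparison with the characteristic from $\xi^*$ shows that $(x,t)\to(x^*,T)$ forces $X\to X^*$. Now \eqref{vac}, with $B=c(x^*)\theta(X^*)$, follows from
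\[
\rho=\frac{2c\theta}{S-R},\qquad u=\frac{S+R}2,\qquad E\ge\tfrac12(\rho u)u .
\]
Finally, $\partial_-(1/S)\to-a(x^*)$ on the characteristic from $\xi^*$, which gives the rate.
\pfend

\section{Vacuum in a general medium: proof of Theorems \ref{main} and \ref{precise}}

Assume the hypotheses of Theorem \ref{precise}. The constants $C$ and those in $O(\cdot)$ depend only on $c,\rho_0,F_0,x_0$, and $U$ is large. The velocity rises from $0$ to $U$ on an interval of labels $[0,\e]$ with $\e=O(U^{-3})$. Set
\[
\eta=U^{-1},\qquad k=\chi'(0),\qquad A=1.0002\,a_0,\qquad T_1=\frac{1.001}{AU}.
\]
We study the solution of Lemma \ref{exist} for $t<\min(T,T_1)$, so that $t=O(\eta)$. This strip is covered by two outer regions, two thin layers and a central region:
\begin{gather*}
\Omega_L=\{X_2\le0\},\qquad \Omega_R=\{X_1\ge\e\},\\
\Sigma_-=\{0\le X_2\le\e\},\qquad \Sigma_+=\{0\le X_1\le\e\},\qquad
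\Omega=\{X_1\le0,\ X_2\ge\e\}.
\end{gather*}
The layers overlap in the triangle $\Sigma_0$ with base $[0,\e]$. The region $\Omega$ is the wedge above the apex of $\Sigma_0$. Its left side lies on the minus characteristic from $\e$, and its right side on the plus characteristic from $0$.

For constants $\bar u,\bar k$ put $\alpha=S-\bar u-\bar kc$ and $\beta=R-\bar u+\bar kc$. Since $\partial_-c=4acR$ and $\partial_+c=4acS$, equations \eqref{SR} give
\begin{equation}\label{ab}
\begin{aligned}
\partial_-\alpha&=2aR(\alpha-\beta)+aZ^2+hZ,\\
\partial_+\beta&=-2aS(\alpha-\beta)+aZ^2+hZ,
\end{aligned}
\qquad\quad Z=2\bar kc+\alpha-\beta .
\end{equation}

\begin{lemma}[Outer regions]\label{outer}
In $\Omega_L\cup\Omega_R$,
\[
S=u_0(\chi(X))+c\chi'(X)+O(\eta),\qquad R=u_0(\chi(X))-c\chi'(X)+O(\eta).
\]
\end{lemma}

\pf Fix a point $(X,t)$ in one of these regions, and take $\bar u=u_0(\chi(X))$ and $\bar k=\chi'(X)$. The base of its triangle contains $X$, has length $O(\eta)$, and avoids $(0,\e)$. Hence $\alpha,\beta=O(\eta)$ on the base.

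As long as $|\alpha|,|\beta|\le1$ in the triangle, the two derivatives in \eqref{ab} are bounded by $CU\max(|\alpha|,|\beta|)+C$. Since $t=O(\eta)$, Gronwall's inequality gives $\alpha,\beta=O(\eta)$. By continuity this holds in the whole triangle.
\pfend

\begin{lemma}[Layers]\label{layers}
The following estimates hold.
\begin{itemize}
\item[(i)] In $\Sigma_0$ we have $x=x_0+O(\eta^2)$ and
\[
S=u_0(\chi(X_2))+kc(x_0)+O(\eta),\qquad R=u_0(\chi(X_1))-kc(x_0)+O(\eta).
\]
\item[(ii)] In $\Sigma_-\cap\{X_1\le0\}$ we have $x=x_0+O(\eta)$ and
\[
R=-kc(x_0)+O(\eta),\qquad S\ge kc(x_0)-C\eta,\qquad \int_{\gamma_+}S^2dt=O(\eta).
\]
\item[(iii)] In $\Sigma_+\cap\{X_2\ge\e\}$ we have
\[
S=U+kc+O(\eta),\qquad -U-C\le R\le U-kc+C\eta .
\]
Each minus characteristic spends a time $O(\e)$ in $\Sigma_+$.
\end{itemize}
In particular, $Z\ge kc_0$ in $\Sigma_-\cup\Sigma_+$.
\end{lemma}

\pf (i) In $\Sigma_0$ we have $t=O(\e)$, so $|S|,|R|\le2U$ by \eqref{major}. Along their characteristics, $S$ and $R$ therefore change by $O(U^2\e)=O(\eta)$, and $x$ changes by $O(U\e)$.

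(ii) Here $\mathcal E\le C(t+U^2\e)=O(\eta)$, so \eqref{energy} gives the integral bound. Since $|\partial_+\arctan R|\le C(1+S^2)$, the function $R$ stays within $O(\eta)$ of its initial value $-kc(x_0)+O(\eta)$.

It follows that $|\partial_-x|+|\partial_-\arctan S|\le C$ in this region. By (i), each minus characteristic leaves $\Sigma_0$ with $S\ge kc(x_0)-C\eta$ and $x=x_0+O(\eta^2)$. Integration over a time $O(\eta)$ gives the remaining claims.

(iii) Suppose that $|S|,|R|\le3U$ in $\Sigma_+$ up to some time. By \eqref{spread}, the horizontal sections of $\Sigma_+$ then have length $O(\e)$. The two families have relative speed at least $2c_0$, so a minus characteristic crosses $\Sigma_+$ in time $O(\e)$.

Take $\bar u=U$ and $\bar k=k$. By Lemma \ref{outer}, $\alpha=O(\eta)$ where a minus characteristic enters from $\Omega_R$. During the crossing $\alpha$ changes by $O(U^2\e)$. Thus $\alpha=O(\eta)$ in $\Sigma_+\cap\{X_2\ge\e\}$. In this set $|\beta|\le CU$ and $S+R=R+U+O(1)$, so \eqref{ab} and \eqref{SR} give
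\[
|\partial_+\beta|\le CU|\beta|+C,\qquad |\partial_+(R+U)|\le CU\bigl(|R+U|+1\bigr).
\]
By (i), a plus characteristic leaves $\Sigma_0$ with $\beta\le C\eta$ and $R+U\ge0$. Apply Gronwall's inequality to the positive part of $\beta$ and the negative part of $R+U$. We obtain $\beta\le C\eta$ and $R+U\ge-C$. Together with (i), this improves the assumed bound $3U$ to $U+C$, so (iii) follows by continuity.

The lower bound on $Z$ follows from (i)--(iii) and the monotonicity of $u_0\circ\chi$ on $[0,\e]$.
\pfend

In $\Omega$ we use the scaled quantities
\[
\tau=AUt\le1.001,\qquad s=\frac SU,\qquad r=\frac RU,\qquad \hat a=\frac aA,\qquad D_\pm=\frac{\partial_\pm}{AU}.
\]
They satisfy
\begin{equation}\label{sr}
D_-s=\hat a(s^2-r^2)+O(\eta)(s-r),\qquad D_+r=-\hat a(s^2-r^2)+O(\eta)(s-r).
\end{equation}
The next lemma is the main estimate of the paper.

\begin{lemma}[No concentration]\label{center}
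In $\Omega$ we have $s\ge0.4$ and $|r|\le0.995\min(s,1)$.
\end{lemma}

\pf At the lowest point of $\Omega$ we have $s=1+O(\eta)$ and $r=O(\eta)$. The sections of $\Omega$ are compact. By continuity, it suffices to prove the lemma up to a time until which
\begin{equation}\label{boot}
s\ge\tfrac13,\qquad |r|\le\min(s,1)\qquad\text{in }\Omega .
\end{equation}

\emph{Step 1: the range of $x$.} By \eqref{boot}, $x_X\ge0$ in $\Omega$. By Lemma \ref{layers}, $x=x_0+O(\eta)$ on the left side of $\Omega$, and $\partial_+x\le U+C$ on the plus characteristic from $0$. Hence
\begin{equation}\label{range}
-C\eta\le A(x-x_0)\le\tau+C\eta\qquad\text{in }\Omega .
\end{equation}
By \eqref{H} and the continuity of $a$ at $x_0$, it follows that $|\hat a|\le1$ in $\Omega$.

\emph{Step 2: the reflected wave.} Let $p\in\Omega$ have scaled time $\tau$, and let $\sigma$ be the scaled time at which its arc $\gamma_-$ enters $\Omega$. Define
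\[
y=\sigma+\int_{\gamma_-\cap\Omega}r^2\,d\tau\ \le\tau,\qquad J=\int_{\gamma_+\cap\Omega}r^2\,d\tau .
\]
For the triangle of $p$ we have $\mathcal E=O(U)$ and $\int u_0(\chi)\chi'dX=O(1)$. Thus \eqref{mom} reads
\[
\int_{\gamma_+}s^2d\tau=\int_{\gamma_-}r^2d\tau+O(\eta).
\]
By Lemma \ref{layers}(ii), the part of $\gamma_+$ outside $\Omega$ contributes $O(\eta^2)$, and $r=O(\eta)$ where $\gamma_+$ enters $\Omega$. On $\gamma_-\cap\Omega_R$ we have $r=1+O(\eta)$ by Lemma \ref{outer}. The crossing of $\Sigma_+$ takes a scaled time $O(\eta^2)$, during which $r$ is bounded. Therefore
\[
\int_{\gamma_+\cap\Omega}s^2d\tau=y+O(\eta).
\]
By \eqref{sr} and \eqref{boot}, $|D_+r|\le(1+C\eta)s^2-r^2$. Integrating along $\gamma_+\cap\Omega$, we find a number $e>0$, independent of $p$, such that
\begin{equation}\label{rb}
|r|\le y-J+e,\qquad e=O(\eta).
\end{equation}

\emph{Step 3: the incident wave.} By Lemma \ref{layers}(iii), $s=1+O(\eta)$ where $\gamma_-$ enters $\Omega$. Inside $\Omega$,
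\begin{equation}\label{inv}
D_-(1/s)=-\hat a\,(1-r^2/s^2)+O(\eta).
\end{equation}
In particular,
\begin{equation}\label{slow}
1/s\ge1-(\tau-\sigma)-C\eta .
\end{equation}
Where $s\le1$, the right side of \eqref{inv} is at most $1-r^2+C\eta$. This last quantity is nonnegative throughout $\Omega$. Hence
\begin{equation}\label{sup}
\max(1,1/s)\le1+\int_{\gamma_-\cap\Omega}(1-r^2)\,d\tau+C\eta=1+\tau-y+C\eta .
\end{equation}
This gives $s\ge0.4$. Combining \eqref{rb} and \eqref{sup}, we obtain
\begin{equation}\label{ratio}
\frac{|r|}{\min(s,1)}\le|r|\bigl(2.001-|r|-J\bigr)+C\eta .
\end{equation}

\emph{Step 4: a strict gain.} If $|r|\le0.9$ at $p$, the right side of \eqref{ratio} is at most $0.9909+C\eta$, and we are done. For the other case we need a lower bound on $J$.

Along a minus characteristic, $D_-y=r^2\le(y+e)^2$ by \eqref{rb}, and $y=\sigma$ at entry. Thus
\begin{equation}\label{ys}
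\frac1{\sigma+e}\le\frac1{y+e}+1.001 .
\end{equation}
At any point of $\Omega$ where $|r|\ge\frac12$ we have $y+e\ge\frac12$, and so $\sigma+e\ge1/3.001$. By \eqref{slow}, $1/s>0.33$ at such a point, and therefore $|D_+r|\le10$ there.

If $|r|\ge0.9$ at $p$, then $|r|$ passes from $0.5$ to $0.9$ along $\gamma_+\cap\Omega$. Consequently
\[
J\ge\frac1{10}\int_{0.5}^{0.9}v^2\,dv>0.02 .
\]
The right side of \eqref{ratio} is then at most $(1.981/2)^2+C\eta<0.99$.
\pfend

The estimates in this proof are now known to hold throughout $\Omega$.

\begin{lemma}[Time and place of blowup]\label{time}
We have $a_0UT\le1+C\eta$, and in particular $T<T_1$. If $S\to\infty$ along a minus characteristic as $t\to T$, then $x=x_0+O(\eta)$ at its end, and $a_0UT\ge1-C\eta$.
\end{lemma}

\pf Put $b=a_0/A$, so that $b\tau=a_0Ut$. On the left side of $\Omega$, Lemma \ref{layers} gives $r=O(\eta)$, $\hat a=b+O(\eta)$ and $\sigma=O(\eta^2)$. By \eqref{inv},
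\[
0<1/s=1-a_0Ut+O(\eta)
\]
there, for $t<\min(T,T_1)$. Since $a_0UT_1>1.0007$, the first assertion follows.

A minus characteristic on which $S\to\infty$ either lies in $\Sigma_-$ or enters $\Omega$. In the first case $x=x_0+O(\eta)$ on it. It leaves $\Sigma_0$ with $0<S\le U+C$. Afterwards $R=O(1)$ and $S>0$, so $\partial_-S\le(a_0+C\eta)(S+C)^2$. Hence $a_0UT\ge1-C\eta$.

In the second case \eqref{slow} gives $\sigma\le0.001+C\eta$. By \eqref{rb} and \eqref{ys}, $|r|\le2(\sigma+e)$ on the part of the characteristic in $\Omega$. Using \eqref{range} at the entry point and $D_-(Ax)=r$, we get on this part
\[
-C\eta\le A(x-x_0)\le4\sigma+C\eta .
\]
By \eqref{H}, $|\hat a|\le b(1+\sigma/2)+C\eta$ there. Integrating \eqref{inv} up to $\tau^*=AUT$ and using $b\tau^*\le1+C\eta$ gives
\[
1\le b(1+\sigma/2)(\tau^*-\sigma)+C\eta\le b\tau^*-\sigma/3+C\eta .
\]
It follows that $\sigma=O(\eta)$ and $b\tau^*\ge1-C\eta$, as required.
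\pfend

\noindent{\bf Proof of Theorem \ref{precise}.}
By Lemma \ref{time}, $T<T_1$. Lemmas \ref{outer}--\ref{center} therefore hold on the whole interval of existence. They show that $R$ is bounded, that $S$ is bounded for large $|X|$, and that $Z\ge1/C$ and $S+R\ge-C$. The theorem now follows from Lemmas \ref{exist}, \ref{endvac} and \ref{time}.
\pfend

\noindent{\bf Proof of Theorem \ref{main}.}
Take any $x_1$ with $a(x_1)\ne0$ and put $\lambda=10^{-4}a(x_1)^2$. As in Ekeland's principle \cite{E}, let $x_0$ maximize $|a(x)|-\lambda|x-x_1|$. The maximum is attained because $a$ is bounded and continuous. Then
\[
|a(x_0)|\ge|a(x_1)|,\qquad |a(x)|\le|a(x_0)|+\lambda|x-x_0|\quad\text{for all }x .
\]
The reflection $(x,u)\mapsto(-x,-u)$ preserves the form of \eqref{el} and reverses the sign of $a$. So we may assume $a(x_0)>0$, and then \eqref{H} holds.

The velocity in Theorem \ref{precise} can be chosen in $C_c^\infty$. This proves the first assertion and shows that $\limsup UT_{\rm vac}(U)\le1/|a(x_1)|$. Since $x_1$ is arbitrary, the upper limit is at most $1/\sup|a|$.

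Conversely, if $\sup|u_0|\le U$, then $\mu_0\le U+C$. By \eqref{life}, $\liminf UT_{\rm vac}(U)\ge1/\sup|a|$. This proves \eqref{sharp}.
\pfend

\noindent{\bf Proof of Corollary \ref{radial}.}
Choose $\tilde c$ satisfying \eqref{cc}, equal to $x^m$ on $[x_0/4,8x_0]$, and with $0\le\tilde c'/\tilde c\le m/x$ for $x\ge x_0$. Extend $\rho_0$ so that \eqref{dd} holds with $F_0=1/\rho_0$. Then \eqref{H} holds with $a_0=m/(4x_0)$, and Theorem \ref{precise} applies.

By Lemma \ref{outer}, up to time $T$ the particle starting at $x_0/2$ moves by $o(1)$. The particle starting at $2x_0$ moves by at most $4x_0/m+o(1)$. All particles between them therefore stay where $\tilde c=x^m$. The vacuum point has label $O(\eta)$, so it lies in the stated domain of determinacy.
\pfend

\section{Vacuum from sonic data: proof of Theorem \ref{sonic}}

Now $\theta=1$ and $h=0$, and we take $\chi(X)=X$. With $P=-R$, the problem is
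\begin{equation}\label{SP}
\partial_-S=\partial_+P=a(S^2-P^2),\qquad \partial_+x=S,\quad\partial_-x=-P,\qquad (S,P)|_{t=0}=(2c,0).
\end{equation}
In this section constants depend on $c_0$ and $f$ but not on $\delta\in(0,1]$, and $\asymp$ means comparable up to such constants. Thus $a\asymp\delta f'\ge0$.

Since $\partial_+P\ge-aP^2$, we have $P\ge0$. So $x$ is nonincreasing along the minus characteristic from $\xi$, and $x\le\xi$ on it. We use the label $\xi$ as a parameter on plus characteristics.

\begin{lemma}\label{tri}
Suppose that $P\le c_0$ in the characteristic triangle of a point $(X,t)$. Then $S\ge2c_0$ and $x_X>0$ in the triangle, and
\begin{equation}\label{tri1}
\int_{\gamma_-}a\,dt\le C,\qquad S^2dt\le C\,d\xi\quad\text{on }\gamma_+ .
\end{equation}
At the apex,
\begin{equation}\label{tri2}
\frac\delta C\bigl(f(x)-f(x-2c_0t)\bigr)\le P\le\int_{\gamma_+}aS^2dt\le C\delta\int_{\gamma_+}f'(x)\,d\xi .
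\end{equation}
\end{lemma}

\pf By \eqref{SP}, $S$ is nondecreasing along minus characteristics, so $S\ge2c_0\ge2P$. Then $\partial_-(1/S)\le-\frac34a$, which gives the first bound in \eqref{tri1}. By \eqref{spread},
\[
\partial_-\log\bigl(S^2\partial_\xi X^-\bigr)=2a(S-P^2/S)-2a(S+P)\le0 .
\]
On $\gamma_+$ we have $\partial_\xi X^-d\xi=2c\,dt$, and the second bound follows. Finally, \eqref{tri2} follows by integrating
\[
\tfrac32c_0a\,\partial_+x\le\partial_+P\le aS^2
\]
along $\gamma_+$, where $\partial_+x\ge2c_0$.
\pfend

After a translation, one of the following two cases occurs.
\begin{itemize}
\item[(I)] $f>0$ everywhere. We take $\xi_0$ very negative, so that $f$ is convex and $f'>0$ on $(-\infty,\xi_0]$.
\item[(II)] $f$ vanishes exactly on $(-\infty,0]$. We take $\xi_0>0$ small.
\end{itemize}
Let $\Gamma$ be the minus characteristic from $\xi_0$, and let $\mathcal D=\{X_2\le\xi_0,\ t<T\}$ be the region to its left.

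\begin{lemma}\label{left}
The point $\xi_0$ can be chosen, independently of $\delta$, so that $P\le c_0$ in $\mathcal D$.
\end{lemma}

\pf By continuity on each triangle, it suffices to improve the bound $P\le c_0$ to $P\le c_0/2$. In case (II), only labels in $[0,\xi_0]$ contribute to \eqref{tri2}, so $P\le C\xi_0$.

In case (I), the function $x$ increases along $\gamma_+$. So \eqref{tri2} and convexity give, at the apex,
\begin{equation}\label{convex}
P\le C\delta\int_{-\infty}^{\xi_0}f'(\min(\xi,x))\,d\xi
=C\delta\bigl(f(x)+f'(x)(\xi_0-x)\bigr)\le Cf(\xi_0).
\end{equation}
In both cases $C$ does not depend on $\xi_0$, so the bound can be made less than $c_0/2$.
\pfend

We fix this $\xi_0$. The next lemma limits how far $\Gamma$ can travel while the solution is smooth.

\begin{lemma}\label{barrier}
There is a number $\underline x$, independent of $\delta$, such that $f(\underline x)>0$ and $x\ge\underline x$ on $\Gamma$ for all $t<T$.
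\end{lemma}

\pf \emph{Case (I).} Let $G(x)=\xi_0-x+f(x)/f'(x)$. Then $G'=-ff''/f'^2\le0$. By \eqref{convex}, $P\le CaG$. Hence on $\Gamma$, by \eqref{tri1},
\[
\int_x^{\xi_0}\frac{dx'}{G(x')}=\int_0^t\frac PG\,dt'\le C .
\]
It remains to show that $\int_{-\infty}^{\xi_0}dx/G=\infty$. If this integral were finite, the monotonicity of $G$ would give $|x|/G(x)\to0$ as $x\to-\infty$. Then $G\le2f/f'$ near $-\infty$. This is a contradiction, since $\int_{-\infty}^{\xi_0}f'/f=\infty$.

\medskip
\emph{Case (II).} For $0<x\le\xi_0$ define
\[
z=\sqrt{\frac{c-c_0}{c+c_0}},\qquad \zeta=-\int_x^{\xi_0}\frac a{z^2}\,dx',\qquad
Q=\frac{zS}{\sqrt\delta},\qquad V=\frac P{z\sqrt\delta}.
\]
Constant states $Q=V$ correspond to steady flows that are sonic at $x=0$. We have $z^2\asymp\delta f$ and $-\zeta\asymp\log(f(\xi_0)/f(x))$. So it suffices to bound $\zeta$ from below on $\Gamma$.

Put $\omega=1+z^2P/S\in[1,2]$. From \eqref{SP} and $z'=a(1-z^4)/z$ we obtain
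\begin{equation}\label{QV}
\partial_+V=\omega(Q-V)\,\partial_+\zeta,\qquad
\partial_-Q=\omega aS(Q-V),\qquad \partial_-\zeta=-aS\,\frac VQ .
\end{equation}
On $[0,\xi_0]$ we have $f'^2=2\int_0^xf'f''\le Cf$, and so $a\le C\sqrt\delta\,z$. Since $z$ is nondecreasing along $\gamma_+$, Lemma \ref{tri} gives
\begin{equation}\label{mass}
V\le\int_{\gamma_+\cap\{x>0\}}\frac{aS^2}{z\sqrt\delta}\,dt=\int_{\gamma_+\cap\{x>0\}}Q\,d\zeta\le M
\end{equation}
for a constant $M$.

Up to the time $t_0=\xi_0/(2c_0)$ we have $x\ge\xi_0/2$ on $\Gamma$, so we may assume $T>t_0$. At the point of $\Gamma$ with $t=t_0$, \eqref{tri2} gives $V\ge\nu$ for a constant $\nu>0$. Put $\kappa=\frac12\exp(-2M/\nu)$. Choose $L$, independent of $\delta$, such that
\[
\zeta(\xi_0/2)\ge-L,\qquad L>6M/\nu,\qquad \exp(-L)\le\kappa/2 .
\]
For $j\ge1$, let $Q_j$ and $V_j$ be the suprema of $Q$ and $V$ over $\mathcal D\cap\{x>0,\ \zeta\ge-jL\}$. Then $\nu\le V_j\le M$.

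Suppose that $\zeta$ reaches $-NL$ on $\Gamma$ before time $T$, where $N$ is an integer. We claim that
\begin{equation}\label{rec}
(1-\kappa/2)\,Q_j\le V_{j+1},\qquad V_{j-1}\le(1-\kappa)\,Q_j\qquad(2\le j<N).
\end{equation}

For the first inequality, start at a point with $\zeta\ge-jL$ and follow its minus characteristic until $\zeta=-(j+1)L$. This level is reached before time $T$, because the characteristic lies to the left of $\Gamma$ and $x_X>0$. On this arc put $v=1/V_{j+1}-1/Q$. Wherever $v>0$, \eqref{QV} gives
\[
\partial_-v=\omega\frac{aS}Q\Bigl(1-\frac VQ\Bigr)\ge\frac{aS}Q\,Vv=-v\,\partial_-\zeta .
\]
So a positive starting value of $v$ grows at least by the factor $\exp L$. Since $v<1/V_{j+1}$ at the end, we have $v\le\exp(-L)/V_{j+1}$ at the start. This proves the first inequality.

For the second, take a point with $\zeta\ge-(j-1)L$ and $V\ge\nu$. Its arc $\gamma_+\cap\{\zeta\ge-jL\}$ contains a point where $V\le\nu/2$. Indeed, if the arc reaches $t=0$, then $V=0$ there. Otherwise $\zeta$ increases by at least $L$ along the arc, while $dV\le(2Q-V)d\zeta$ and \eqref{mass} give $\int V\,d\zeta\le3M<L\nu/2$.

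From that point on, \eqref{QV} gives $V\le\max(\nu/2,Q_j)$. Hence $Q_j\ge\nu$, and
\[
dV\le2Q\,(1-V/Q_j)\,d\zeta .
\]
Integrating and using \eqref{mass}, we get $1-V/Q_j\ge\frac12\exp(-2M/\nu)=\kappa$ at the end point. This proves \eqref{rec}.

By \eqref{rec}, $V_{j+1}\ge\frac{1-\kappa/2}{1-\kappa}V_{j-1}$ for $2\le j<N$. Since $\nu\le V_j\le M$, the integer $N$ is bounded independently of $\delta$.
\pfend

\noindent{\bf Proof of Theorem \ref{sonic}.}
By \eqref{tri2} and Lemma \ref{barrier}, on $\Gamma$ we have
\[
P\ge\frac\delta C\bigl(f(\underline x)-f(\xi_0-2c_0t)\bigr),\qquad
\int_0^TP\,dt\le\xi_0-\underline x .
\]
Since $f(-\infty)=0$, it follows that $T\le K/\delta$ for a constant $K$. By Lemma \ref{exist}, this proves (i). After enlarging $K$, \eqref{life} also gives $T\ge1/(K\delta)$.

For (ii) we show that $P\le c_0$ on all of $\R\times[0,T)$ when $\delta$ is small. Fix a characteristic triangle and suppose that the bound holds in it up to time $t$. Let $D(t)$ be the integral over $[0,t]$ of the maximum of $P$ on the horizontal sections of the triangle. Then $\xi-D\le x\le\xi$ on the minus characteristic from $\xi$.

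The function $f'$ is bounded, integrable, and monotone near $\pm\infty$. Hence \eqref{tri2} gives
\[
D'\le C\delta\int_\R\ \max_{[\xi-D,\xi]}f'\ d\xi\le C\delta(1+D).
\]
Since $\delta T\le K$, we obtain $D\le C$ and $P\le C\delta$, with constants independent of the triangle. For small $\delta$ this improves the assumed bound, which therefore holds everywhere.

Lemma \ref{tri} now gives $S\ge2c_0$ everywhere, so $\inf x_X>0$. On the minus characteristic from $\xi$,
\[
\frac1S\ge\frac1{2c(\xi)}-\int_0^Ta\,dt\ge\frac1{2c(\xi)}-C\max_{[\xi-C,\xi]}f' .
\]
As $f'\to0$ at $\pm\infty$, the function $S$ is bounded for large $|\xi|$, and hence for large $|X|$. Lemma \ref{endvac} completes the proof.
\pfend

\end{document}
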